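\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dv}{div}

\title{Galois cohomology of Jacobians over solvably closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjectures of Bogomolov and Positselski predict that a solvably closed field has no Galois cohomology in degrees $\geq 2$. We prove this, over every such field, when the coefficients are the torsion of an elliptic curve or of the Jacobian of a curve of genus $2$. We deduce that, away from the characteristic, the Weil--Ch\^atelet groups of these varieties are divisible, and we give generators for them. This reduces the existence of solvable points on curves of genus $1$ to fields of transcendence degree at most $4$, whatever the period.

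\medskip
Keywords: Galois cohomology, solvable extensions, Jacobians, Milnor $K$-theory.
\end{abstract}

\section*{Introduction}

A field is \emph{solvably closed} if it has no nontrivial finite Galois extension with solvable group. Bogomolov conjectured that the maximal abelian extension of a field containing an algebraically closed subfield has cohomological dimension at most $1$ (cf. \cite{Bog}, \cite{CGR}). Positselski \cite{Pos1} proposed a version for all fields: adjoining all $\ell$-power roots of all elements should give a field of $\ell$-cohomological dimension at most $1$. This contains the following statement.

\begin{conj}
Let $K$ be a solvably closed field and $M$ a finite Galois module whose order is invertible in $K$. Then $H^i(K,M)=0$ for all $i\geq 2$.
\end{conj}

It is closely tied to the question of Tits whether every $E_8$-torsor splits over a solvable extension (cf. \cite{CGR}, \cite{Rei}). When no restriction is put on the field $K$, we know of two cases in the literature. Trivial modules are covered by the norm residue theorem. Permutation modules on at most $9$ elements are covered by that theorem and a lemma of Bass and Tate (cf. \cite{BT}, and \cite{Bec}, \cite{Pos2} for refinements). These cases involve only finitely many nonabelian simple groups.

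We do not prove the conjecture in full. We prove it for the following modules, for which it was open as far as we know.

\begin{thm}\label{intro}
Let $K$ be a solvably closed field and $n$ an integer invertible in $K$. Let $J$ be an elliptic curve over $K$, or the Jacobian of a curve of genus $2$ over $K$. Then
\[H^i(K,J[n])=0\quad\text{for all } i\geq 2.\]
In particular $H^1(K,J)$ is $n$-divisible, and $H^i(K,J)$ has no $n$-torsion for $i\geq 2$.
\end{thm}

For a generic curve and a prime $\ell\geq5$, the Galois group of the solvable closure acts on $J[\ell]$ through the perfect group $\mathrm{SL}_2(\F_\ell)$ or $\mathrm{Sp}_4(\F_\ell)$. The theorem therefore covers two infinite families of simple groups. Its proof never passes to the field of $n$-torsion points, and rests instead on the following principle:

\medskip
\emph{If the base field has no extensions of small degree, the cohomology of a curve is controlled by the functions whose zeros and poles are rational. The meaning of ``small'' depends on the genus, and not on the coefficients.}
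\medskip

\noindent To apply it, one has to
\begin{enumerate}
\item eliminate the points that are not rational;
\item compute with the symbols that remain.
\end{enumerate}
The first step is the following result.

\begin{pro}\label{exact}
Let $C$ be a curve of genus $g\geq1$ with a rational point over a field $K$. Assume that every polynomial of degree at most $3g$ splits over $K$, or that $g=2$ and every polynomial of degree at most $4$ splits over $K$. Let $R=\bigoplus R^r$ be the subring of $\KM_*(K(C))$ generated by the functions whose zeros and poles are rational. Then for every $r\geq1$ the residue maps give an exact sequence
\[0\to R^r\to \KM_r(K(C))\to\bigoplus_{\deg P>1}\KM_{r-1}(K(P))\to 0.\]
\end{pro}

The method of removing closed points one at a time, in order of degree, is due to Milnor and Tate for the projective line \cite{Mil} and to Bass and Tate for global fields \cite{BT}. What we need here is a bound that stays within the range of equations solvable by radicals. In genus $2$ this takes an additional geometric argument.

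For the second step, we show that $R^3$ is generated by symbols with a constant entry when $C$ has gonality at most $3$. The symbol identities involved are those of the Bass--Tate lemma. For elliptic curves over algebraically closed fields, generation by symbols of lines is used by Goncharov and Levin \cite{GL}.

Besides Theorem \ref{intro}, we obtain:
\begin{itemize}
\item the same vanishing for curves of gonality at most $3$ and any genus $g$, once extensions of degree at most $4g+1$ are allowed (Theorem \ref{main});
\item the conjecture for all two-dimensional representations over $\F_\ell$ with $\ell\leq7$ (Corollary \ref{small});
\item a reduction of the open question of solvable points on curves of genus $1$ (cf. \cite{Pal}, \cite{CW}) to one symbol algebra depending on four parameters (Corollary \ref{genusone});
\item a vanishing result at the prime $2$ for maximal tori of $E_8$ (Corollary \ref{eeight}).
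\end{itemize}

Section \ref{s1} fixes the notation. Section \ref{s2} studies the ring $R$. Section \ref{s3} deduces the cohomological results from Proposition \ref{exact}, whose proof is postponed to Section \ref{s4}. Section \ref{s5} contains the last two applications.

\section{Notation and preliminaries}\label{s1}

\begin{defi}
A field $K$ is \emph{$d$-closed} if every polynomial of degree at most $d$ splits over $K$.
\end{defi}

A perfect solvably closed field $K$ is $4$-closed, because $S_4$ is solvable. For $n$ invertible in $K$, it also satisfies
\begin{equation}\label{div}
\mu_n\subset K\quad\text{and}\quad K^*=K^{*n}.
\end{equation}
Passing to the perfect closure does not change the absolute Galois group.

In what follows $C$ is a smooth, projective, geometrically connected curve of genus $g\geq1$ over $K$, with a rational point $\infty$. We write $F=K(C)$ and denote the Jacobian by $J$. The \emph{degree} of $f\in F^*$ is the degree of its polar divisor, so that $\deg(ff')\leq\deg f+\deg f'$. If $K$ is $d$-closed, every effective divisor of degree at most $d$ is supported on rational points.

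For a set $S$ of closed points of $C$, we denote by
\begin{itemize}
\item $U_S\subset F^*$ the group of functions whose divisor is supported on $S$;
\item $R_S$ the subring of the Milnor ring $\KM_*(F)$ generated by $U_S$;
\item $U$ and $R$ these objects for $S=C(K)$.
\end{itemize}
For subgroups $A,B$ of $\KM_*(F)$, we write $A\cdot B$ for the subgroup generated by the products. The residue $\partial_P$ at a closed point $P$ vanishes on symbols of units at $P$. It sends $\{\pi,u_1,\dots,u_r\}$ to $\{u_1(P),\dots,u_r(P)\}$ when $\pi$ is a uniformizer and the $u_i$ are units. We use freely anticommutativity and the relation $\{u,u\}=\{u,-1\}$.

\medskip
We recall three standard facts. Let $n$ be invertible in $K$, suppose that $\mu_n\subset K$, and fix an isomorphism $\mu_n\cong\Z/n$.

First, for every extension $L/K$ the norm residue map $\KM_r(L)/n\to H^r(L,\Z/n)$ is an isomorphism (Merkurjev--Suslin \cite{MS}, Rost and Voevodsky \cite{Voe}). It commutes with residues up to sign. In particular, \eqref{div} implies that $H^r(K,\Z/n)=0$ for $r\geq1$.

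Second, with coefficients in $\Z/n$, there is an exact localization sequence
\begin{multline}\label{loc}
H^{r-1}(F)\to\bigoplus_P H^{r-2}(K(P))\to H^r(C)\\
\to H^r(F)\to\bigoplus_P H^{r-1}(K(P)).
\end{multline}

Third, $\Br(C)[n]$ is the kernel of the last arrow of \eqref{loc} for $r=2$, and the rational point gives a decomposition
\begin{equation}\label{br}
\Br(C)=\Br(K)\oplus H^1(K,J).
\end{equation}

We end with generators for $U_S$. By Riemann--Roch, every divisor of degree $g$ is linearly equivalent to an effective one. So for each closed point $Q$ with $\deg Q>g$ we may choose a function $\pi_Q$ such that
\begin{equation}\label{pi}
\dv\pi_Q=Q-D_Q-(\deg Q-g)\infty,\qquad D_Q\geq0,\quad\deg D_Q=g.
\end{equation}
It is a uniformizer at $Q$, and $\deg\pi_Q=\deg Q$.

\begin{lem}\label{gen}
Let $S$ be a set of closed points of degree at most $e$ which contains all closed points of degree at most $g$. Then $U_S$ is generated by its elements of degree at most $\max(e,\,g+\min(e,g))$.
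\end{lem}

\begin{proof}
Let $f\in U_S$. After multiplying $f$ by powers of the $\pi_Q$ with $Q\in S$, we may assume that
\[\dv f=\sum_{i=1}^rQ_i-\sum_{j=1}^sQ'_j,\]
where all the points have degree at most $\min(e,g)$. Put $D_0=g\infty$. Choose successively effective divisors $D_i$ of degree $g$ and functions $f_i$ with
\[\dv f_i=D_{i-1}+Q_i-D_i-(\deg Q_i)\infty.\]
The $f_i$ lie in $U_S$ and have degree at most $g+\min(e,g)$. Define $D'_j$ and $f'_j$ in the same way from the $Q'_j$. The function $f\prod f'_j/\prod f_i$ has divisor $D_r-D'_s$, so it has degree at most $g$.
\end{proof}

\section{Symbols with rational support}\label{s2}

Fix a nonconstant function $t\in F$. Let $T\subset F^*$ be the subgroup generated by $K^*$ and the functions $t-c$ with $c\in K$. For $c\neq c'$, the Steinberg relation
\[\Bigl\{\frac{t-c}{c'-c},\frac{t-c'}{c-c'}\Bigr\}=0\]
shows that $\{t-c,t-c'\}\in K^*\cdot T$. Hence
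\begin{equation}\label{TT}
T\cdot T=K^*\cdot T.
\end{equation}

\begin{pro}\label{base}
Assume one of the following:
\begin{enumerate}
\item $\deg t=2$ and $K$ is $(g+1)$-closed;
\item $\deg t\leq3$ and $K$ is $(4g+1)$-closed.
\end{enumerate}
Then $R^2=T\cdot U$, and $R^r=K^*\cdot R^{r-1}$ for all $r\geq3$.
\end{pro}

\begin{proof}
In both cases $T\subset U$. It is enough to prove the first equality, since together with \eqref{TT} it gives
\[R^3=T\cdot U\cdot U=T\cdot T\cdot U=K^*\cdot R^2.\]

\emph{Case 1.} Let $H$ be the polar divisor of $t$ and put $V=H^0(C,\OO((g+1)H))$. This space has dimension $g+3$. The polynomials in $t$ of degree at most $g+1$ form a hyperplane $V_0\subset V$, whose nonzero elements lie in $T$.

We claim that $U$ is equal to the subgroup $U'$ generated by $T$ and $V\cap U$. We compute with divisors supported on $C(K)$, modulo $\dv U'$. For each rational point $Q$ there is a rational point $\bar Q$ such that $Q+\bar Q$ is a fibre of $t$, so $Q+\bar Q\equiv H$. Every divisor is thus congruent to some $D-mH$ with $D$ effective and $m\in\Z$.

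Suppose that $\deg D\geq g+2$, and choose an effective $D_1\leq D$ of degree $g+2$. There is a nonzero $v\in V$ with
\[\dv v=D_1+D_2-(g+1)H,\qquad D_2\geq0,\quad\deg D_2=g.\]
The divisor $D_2$ has rational support, so $v\in V\cap U$ and $D_1\equiv\bar D_2+H$. This lowers the degree of $D$ by $2$. We may therefore assume that $\deg D\leq g+1$. If $D-mH$ is principal, then $2m=\deg D$, so it is the divisor of an element of $V\cap U$. This proves the claim.

It remains to treat $\{v,v'\}$ for $v,v'\in V\cap U$ outside $V_0$. There is $c\in K^*$ with $a=v-cv'\in V_0$. If $a=0$, then $\{v,v'\}=\{-c,v'\}$. Otherwise $a\in T$ and $\{v/a,-cv'/a\}=0$. In both cases $\{v,v'\}\in T\cdot U$.

\emph{Case 2.} All closed points of degree at most $g$ are rational. By Lemma \ref{gen} with $e=1$, it suffices to treat $\{u,u'\}$ for $u,u'\in U$ of degree at most $g+1$. The $4g+4$ functions
\[t^j,\quad t^ju,\quad t^ju',\quad t^juu'\qquad(0\leq j\leq g)\]
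have their poles bounded by a common effective divisor of degree $5g+2$. Its Riemann--Roch space has dimension $4g+3$. We get a relation
\[(a+bu)+(a'+b'u)u'=0,\]
where $a,b,a',b'\in K[t]$ have degree at most $g$ and are not all zero. Each of them is zero or lies in $T$.

If one bracket vanishes, so does the other. Then $u\in T$ and there is nothing to prove. Otherwise $u'=-(a+bu)/(a'+b'u)$. Both brackets have degree at most $4g+1$, so they lie in $U$. By symmetry it suffices to show that $\{u,a+bu\}\in T\cdot U$. This is clear if $a=0$ or $b=0$. In the remaining case it follows from $\{-bu/a,(a+bu)/a\}=0$.
\end{proof}

\section{Cohomology of Jacobians}\label{s3}

In this section we admit Proposition \ref{exact}.

\begin{thm}\label{main}
Let $n$ be invertible in $K$, with $\mu_n\subset K$ and $K^*=K^{*n}$. Assume one of the following:
\begin{enumerate}
\item[(A)] $g\leq2$ and $K$ is $4$-closed;
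\item[(B)] there is a finite $K$-morphism $C\to\PP^1$ of degree at most $3$, and $K$ is $(4g+1)$-closed.
\end{enumerate}
Then $H^i(K,J[n])=0$ for all $i\geq2$. Moreover, sending $\{u,u'\}$ to the symbol algebra $(u,u')_n$ gives isomorphisms
\[R^2/n\xrightarrow{\ \sim\ }\Br(C)[n]\cong H^1(K,J)[n].\]
\end{thm}

\begin{proof}
In case (A) the curve carries a function of degree $2$. So Propositions \ref{exact} and \ref{base} apply in both cases. Tensor the sequence of Proposition \ref{exact} with $\Z/n$ and apply the norm residue isomorphism. With coefficients in $\Z/n$, we obtain for $r\geq2$ an exact sequence
\begin{equation}\label{modn}
R^r/n\to H^r(F)\to\bigoplus_PH^{r-1}(K(P))\to0.
\end{equation}
The sum may be taken over all closed points, because $H^{r-1}(K)=0$.

Let $r\geq3$. Then $R^r/n=0$ by Proposition \ref{base}, since $K^*=K^{*n}$. By \eqref{modn} in degrees $r-1$ and $r$, the first arrow of \eqref{loc} is surjective and the last one is injective. Hence
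\[H^r(C,\Z/n)=0\quad\text{for all }r\geq3.\]

Let $\bar C$ be the curve over a separable closure, and consider the spectral sequence
\[E_2^{i,j}=H^i(K,H^j(\bar C,\Z/n))\Longrightarrow H^{i+j}(C,\Z/n).\]
The coefficients for $j=0,1,2$ are $\Z/n$, $J[n]$ and $\Z/n$. So $E_2^{i,0}=E_2^{i,2}=0$ for $i\geq1$. The differential $E_2^{0,2}\to E_2^{2,1}$ is zero, because the class of $\infty$ generates $H^2(\bar C,\Z/n)$. It follows that
\[H^i(K,J[n])\cong H^{i+1}(C,\Z/n)=0\quad\text{for }i\geq2.\]

For $r=2$, the sequence \eqref{modn} shows that $R^2/n$ maps onto $\Br(C)[n]$. The latter group is $H^1(K,J)[n]$ by \eqref{br}, since $\Br(K)[n]=0$. By the snake lemma applied to Proposition \ref{exact}, injectivity amounts to the surjectivity of
\[\KM_2(F)[n]\to\bigoplus_{\deg P>1}\mu_n.\]
A non-rational point $P$ has degree greater than $g$, and it is the only non-rational point in $\dv\pi_P$. The symbols $\{\pi_P,\zeta\}$ with $\zeta\in\mu_n$ therefore give this surjectivity.
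\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
For the first assertion we may replace $K$ by its perfect closure. Then $K$ is $4$-closed and satisfies \eqref{div}. A curve of genus $2$ over $K$ has a rational point, since it has an effective divisor of degree $2$. So Theorem \ref{main} applies. The other assertions follow, over the original field, from the exact sequences
\[0\to H^{i-1}(K,J)/n\to H^i(K,J[n])\to H^i(K,J)[n]\to0.\qedhere\]
\end{proof}

\begin{cor}
Let $k$ be any field, $n$ an integer invertible in $k$, and $J$ an elliptic curve or the Jacobian of a curve of genus $2$ over $k$. Every class in $H^i(k,J[n])$ with $i\geq2$ vanishes over a finite solvable extension of $k$. Every class in $H^1(k,J)$ becomes divisible by $n$ over a finite solvable extension of $k$.
\end{cor}

\begin{proof}
Apply Theorem \ref{intro} to the union of all finite solvable extensions of $k$, and use that Galois cohomology commutes with filtered unions of fields.
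\end{proof}

For small primes we get a statement in which no curve appears.

\begin{cor}\label{small}
Let $K$ be solvably closed, $\ell\leq7$ a prime invertible in $K$, and $M$ a Galois module of dimension $2$ over $\F_\ell$. Then $H^i(K,M)=0$ for all $i\geq2$.
\end{cor}

\begin{proof}
We may assume that $K$ is perfect. For $\ell\leq3$ the group $\mathrm{GL}_2(\F_\ell)$ is solvable, so $M$ is a trivial module.

Let $\ell=5$ or $7$. The modules $\Lambda^2M$ and $\mu_\ell$ are both trivial, and we identify them. Elliptic curves $E$ with a symplectic isomorphism $E[\ell]\cong M$ are classified by a twisted form $Y_M$ of the fine modular curve $Y(\ell)$. Its smooth compactification is geometrically connected, of genus $0$ if $\ell=5$ and of genus $3$ if $\ell=7$. A ratio of anticanonical, respectively canonical, sections gives a nonconstant function of degree at most $4$ on it. As $K$ is infinite and $4$-closed, the compactification has infinitely many rational points, so $Y_M(K)\neq\emptyset$. Hence $M\cong E[\ell]$ for an elliptic curve $E$ over $K$, and Theorem \ref{intro} applies.
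\end{proof}

\section{Elimination of the non-rational points}\label{s4}

We now prove Proposition \ref{exact}. It follows from a statement about a single point.

\begin{pro}\label{onepoint}
Let $P$ be a closed point of degree $d$. Assume that $d>3g$, or that $g=2$, $d\in\{5,6\}$ and $K$ is $4$-closed. Let $S$ be a set of closed points of degree at most $d$, which contains all those of degree less than $d$ and does not contain $P$. Then $\partial_P$ induces an isomorphism
\[R_{S\cup\{P\}}/R_S\xrightarrow{\ \sim\ }\KM_{*-1}(K(P)).\]
\end{pro}

\begin{proof}[Proof of Proposition \ref{exact}]
Under either hypothesis, Proposition \ref{onepoint} applies to every non-rational point. Choose a well-ordering of the non-rational points along which the degree is nondecreasing. Let $S$ be the union of $C(K)$ and an initial segment. By transfinite induction, the map
\[R_S/R\to\bigoplus_{P\in S\smallsetminus C(K)}\KM_{*-1}(K(P))\]
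is an isomorphism. Indeed, the successor step follows from Proposition \ref{onepoint} and the five lemma, and both sides commute with increasing unions. When $S$ is the set of all closed points, $R_S=\KM_*(F)$.
\end{proof}

The following lemma lets us go below the bound $3g$ in genus $2$. Note that a function of degree less than $\deg P$ is a unit at $P$.

\begin{lem}\label{two}
Assume that $g=2$, that $K$ is $4$-closed, and that $P$ has degree $d\in\{5,6\}$. For every $x\in K(P)^*$ there is a function $f$ with $f(P)=x$ and
\[\dv f=\infty+Z'-Z,\]
where $Z$ and $Z'$ are effective and $\deg Z=d-1$.
\end{lem}

\begin{proof}
It suffices to find a line bundle $L$ of degree $d-1$ for which the $K$-linear map
\begin{equation}\label{lin}
H^0(C,L)\oplus H^0(C,L(-\infty))\to L|_P,\qquad(w,w')\mapsto x\,w|_P-w'|_P,
\end{equation}
has a nonzero kernel. Indeed, a nonzero section of $L$ cannot vanish at $P$. So a nonzero pair in the kernel has both entries nonzero, and $f=w'/w$ has the required properties.

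The source of \eqref{lin} has dimension $(d-2)+(d-3)$. For $d=6$ this is $7$, and any $L$ works.

For $d=5$, source and target both have dimension $5$. We let $L$ vary in the family $\OO(3\infty+y)$, $y\in C$. Let $p_1,p_2$ be the projections of $C\times C$, let $\Delta$ be the diagonal, and put $\mathcal L_m=p_1^*\OO(m\infty)\otimes\OO(\Delta)$. Line bundles of degree $3$ or $4$ on $C$ are nonspecial. Hence the sheaves
\[\mathcal W_3=p_{2*}\mathcal L_3,\qquad\mathcal W_2=p_{2*}\mathcal L_2,\qquad\mathcal V=p_{2*}(\mathcal L_3|_{P\times C})\]
are locally free of ranks $3$, $2$ and $5$, and their formation commutes with base change. The maps \eqref{lin} are the fibres of a morphism $\mathcal W_3\oplus\mathcal W_2\to\mathcal V$.

Pushing forward the exact sequence
\[0\to p_1^*\OO(m\infty)\to\mathcal L_m\to\Delta_*(\omega_C^{-1}(m\infty))\to0\]
gives $\deg\mathcal W_m=m-2$. The restriction of $\mathcal L_3$ to $P\times C$ is the line bundle of one point with residue field $K(P)$, so $\deg\mathcal V=5$. The determinant of our morphism is therefore a section of a line bundle of degree $5-1-0=4$. Either it is zero, or it vanishes on an effective divisor of degree $4$. Since $K$ is $4$-closed, in both cases it vanishes at some $y\in C(K)$. We take $L=\OO(3\infty+y)$.
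\end{proof}

\begin{proof}[Proof of Proposition \ref{onepoint}]
In both cases $d>2g$. The statement does not involve the point $\infty$. In the second case we may therefore choose $\infty$ to be a pole of a function $t$ of degree $2$.

Let $\pi=\pi_P$ be as in \eqref{pi}. Then $U_{S\cup\{P\}}=\pi^{\Z}\times U_S$, so
\begin{equation}\label{span}
R_{S\cup\{P\}}=R_S+\{\pi\}\cdot R_S.
\end{equation}
Consider the homomorphism
\[\lambda:U_S\to\KM_2(F)/R_S^2,\qquad u\mapsto\{\pi,u\}.\]
The main point is to show that $\lambda(u)$ depends only on $u(P)$. Note that every function of degree less than $d$ belongs to $U_S$.

\medskip
\emph{Step 1: if $u\in U_S$, $u(P)=1$ and $\deg u<2d$, then $\lambda(u)=0$.} We may assume that $u\neq1$. The function $1-u$ has the same polar divisor as $u$. Its divisor of zeros is $P+Z$, with $Z$ effective of degree less than $d$. So $1-u=\pi u'$ with $u'\in U_S$, and the relation $\{1-u,u\}=0$ gives $\{\pi,u\}\in R_S^2$.

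\medskip
\emph{Step 2: lifting the elements of $K(P)^*$.} The space $W=H^0(C,\OO((d-1)\infty))$ has dimension $d-g$. Evaluation at $P$ maps it isomorphically onto a subspace $\overline W\subset K(P)$ of codimension $g$. For $x\in K(P)^*$ we have $\overline W\cap x^{-1}\overline W\neq0$, because $d>2g$. Hence $x=f(P)$, where $f$ is a ratio of two elements of $W$. In particular $\deg f<d$. We define
\[\rho(x)=\lambda(f).\]
By Step 1 applied to $u/f$, this does not depend on the choice of $f$, and more generally
\begin{equation}\label{rho}
\rho(u(P))=\lambda(u)\quad\text{for all }u\in U_S\text{ with }\deg u\leq d.
\end{equation}

\medskip
\emph{Step 3: $\rho$ is a homomorphism.} Suppose first that $d>3g$, and let $x,y\in K(P)^*$. Then
\[\overline W\cap x^{-1}\overline W\cap(xy)^{-1}\overline W\neq0.\]
So there are $w,w',w''\in W$ such that $w'/w$ and $w''/w'$ take the values $x$ and $y$ at $P$. Therefore $\rho(xy)=\lambda(w''/w)=\rho(x)+\rho(y)$.

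Suppose now that $g=2$ and $d\in\{5,6\}$. The elements $y$ such that $\rho(xy)=\rho(x)+\rho(y)$ for all $x$ form a subgroup $Y$ of $K(P)^*$. It contains $K^*$.

Let $\theta=t(P)$ and $c\in K$. We show that $\theta-c\in Y$. Given $x$, choose $f$ as in Lemma \ref{two}. The polar divisor of $t-c$ is $\infty+\infty'$ for some rational point $\infty'$. Hence the poles of $(t-c)f$ are bounded by $Z+\infty'$, which has degree $d$. By \eqref{rho},
\[\rho((\theta-c)x)=\lambda((t-c)f)=\rho(\theta-c)+\rho(x).\]

It remains to see that these elements generate $K(P)^*$. We have $[K(P):K(\theta)]\leq2$, and $K$ has no cubic extension, so $K(P)=K(\theta)$. The space spanned by $1,\theta,\theta^2,\theta^3$ has dimension $4>d/2$. So every element of $K(P)^*$ is a ratio of two polynomials in $\theta$ of degree at most $3$. These polynomials split over $K$, and thus $Y=K(P)^*$.

\medskip
\emph{Step 4: the inverse of the residue map.} By Lemma \ref{gen}, the group $U_S$ is generated by functions of degree at most $d$. Step 3 and \eqref{rho} then give $\lambda(u)=\rho(u(P))$ for every $u\in U_S$.

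For $x_1,\dots,x_r\in K(P)^*$, choose $u_i\in U_S$ with $u_i(P)=x_i$, and put
\[\sigma(x_1,\dots,x_r)=\{\pi,u_1,\dots,u_r\}\bmod R_S^{r+1}.\]
By the above and anticommutativity, this is independent of the $u_i$. It is therefore multiplicative in each variable. If $x_i+x_{i+1}=1$, we may take $u_i$ of degree less than $d$ and $u_{i+1}=1-u_i$, so the value is zero. Hence $\sigma$ defines a homomorphism
\[\KM_r(K(P))\to R^{r+1}_{S\cup\{P\}}/R_S^{r+1}.\]
It is surjective by \eqref{span}, and $\partial_P\circ\sigma$ is the identity. This proves the proposition.
\end{proof}

\section{Applications: solvable points and tori of type $E_8$}\label{s5}

A curve over $k$ has a \emph{solvable point} if it has a point over a finite solvable extension of $k$. P\'al \cite{Pal} proved that curves of genus $0$, $2$, $3$ and $4$ always have one, and he constructed curves of higher genus that have none. Genus $1$ is open; see \cite{CW} for results over $\Q$.

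A curve of genus $1$ is a torsor under its Jacobian $E$. Its \emph{period} is the order of its class in $H^1(k,E)$. Theorem \ref{main} gives generators for these classes whose number of parameters does not depend on the period.

\begin{cor}\label{genusone}
Fix a characteristic $p\geq0$ and a prime $\ell\neq p$. The following statements about fields of characteristic $p$ are equivalent. Transcendence degrees are taken over the prime field.
\begin{enumerate}
\item Over every field, every curve of genus $1$ whose period is a power of $\ell$ has a solvable point.
\item Over every field of transcendence degree at most $4$, every curve of genus $1$ and period $\ell$ has a solvable point.
\item For every perfect solvably closed field $K$ of transcendence degree at most $4$ and every elliptic curve
\[E:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\]
over $K$, the symbol algebra $(x,y)_\ell$ over $K(E)$ is split.
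\end{enumerate}
\end{cor}

\begin{proof}
Clearly 1 implies 2. In the situation of 3, the functions $x$ and $y$ have degrees $2$ and $3$, so they lie in $U$. Hence $(x,y)_\ell$ is an element of $\Br(E)[\ell]=H^1(K,E)[\ell]$. This group vanishes if 2 holds. So 2 implies 3.

Assume 3. Let $K$ be any perfect solvably closed field of characteristic $p$, and $E$ an elliptic curve over $K$ in Weierstrass form. We show that $H^1(K,E)[\ell]=0$.

By the chord and tangent law, $U$ is generated by $K^*$ and the functions $x-c$ and $y-ax-b$ with $a,b,c\in K$. Apply Proposition \ref{base} with $t=x$, together with \eqref{TT} and Theorem \ref{main}. We find that $H^1(K,E)[\ell]$ is generated by the algebras
\[(x-c,\ y-ax-b)_\ell.\]
Each of them has the form $(x,y)_\ell$ in suitable Weierstrass coordinates.

Replacing $(x,y)$ by $(s^2x,s^3y)$ with $s\in K^*$ does not change this algebra, and it multiplies $a_i$ by $s^i$. As $K^*$ is divisible, we may assume that one of the $a_i$ is $1$. Let $K_0$ be the algebraic closure in $K$ of the field generated by the $a_i$. It is perfect, solvably closed and of transcendence degree at most $4$. By 3, the algebra is already split over $K_0(E)$. Hence $H^1(K,E)[\ell]=0$.

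Finally, let $X$ be a curve of genus $1$ and $\ell$-power period over a field $k$. Let $k'$ be the union of the finite solvable extensions of $k$. By the above, the class of $X$ vanishes over the perfect closure of $k'$. The kernel of restriction to a purely inseparable extension is killed by powers of $p$. So the class already vanishes over $k'$, which proves 1.
\end{proof}

The second application concerns the question of Tits. In characteristic $0$, every $E_8$-torsor is a twist by a cocycle with values in the normalizer of a maximal torus, which leads one to study the cohomology of twisted forms of that torus.

We use the following theorem of Shioda \cite{Shi}. Let $\Lambda$ be the root lattice of type $E_8$, let $W$ be its automorphism group, and let $\mathfrak t$ be the affine space over $\Q$ attached to $\Lambda\otimes\Q$. The ring $\Q[\mathfrak t]^W$ has algebraically independent generators $p_0,\dots,p_3,q_0,\dots,q_3$ with the following property. Put $k_0=\Q(\mathfrak t)^W$ and
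\[f(x,t)=x^3+x\sum_{i=0}^3p_it^i+\sum_{i=0}^3q_it^i+t^5.\]
Then the group of $\bar k_0(t)$-points of $y^2=f(x,t)$ is isomorphic to $\Lambda$, with the Galois action given by $\mathrm{Gal}(\Q(\mathfrak t)/k_0)=W$. This group is generated by points whose coordinates are polynomials in $t$.

\begin{cor}\label{eeight}
Let $K$ be a $17$-closed field of characteristic $0$, and let $\mathcal T$ be a maximal torus of a $K$-group of type $E_8$. Then $H^1(K,\mathcal T)$ has no $2$-torsion.
\end{cor}

\begin{proof}
The affine curve $f(x,t)=0$ over $k_0$ is smooth. Its smooth compactification $C_0$ has genus $4$ and a single point at infinity, and $t$ has degree $3$ on it. Let $J_0$ be its Jacobian. The usual $2$-descent map
\[\Lambda/2\to\bar k_0(C_0)^*/2,\qquad(x_0,y_0)\mapsto x_0-x,\]
is an injective, Galois equivariant homomorphism.

Suppose that $x_0$ and $y_0$ are polynomials. If $x_0-x$ vanishes at a point above $t=c$, its order there is the intersection number of $C_0$ with the graph of $x_0$. This is the order at $c$ of $f(x_0(t),t)=y_0(t)^2$, so it is even. The order at infinity is then even too. Hence the descent map takes values in $J_0[2]$. Both groups have order $2^8$, so $\Lambda/2\cong J_0[2]$.

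The curve, the map $t$ and this isomorphism spread out over a dense open subset $B\subset\mathfrak t/W$, above which $\mathfrak t$ is a $W$-torsor. The module $\mathcal T[2]$ is the twist of $\Lambda/2$ by a $W$-torsor $\xi$ over $K$. By Hilbert's Theorem 90, the twist of $\mathfrak t$ by $\xi$ is an affine space, so it has a $K$-point above $B$. In other words, $\xi$ is the fibre of $\mathfrak t$ over a point of $B(K)$.

Thus $\mathcal T[2]\cong J[2]$, where $J$ is the Jacobian of a curve of genus $4$ over $K$ with a map of degree $3$ to $\PP^1$. Theorem \ref{main}(B) gives $H^2(K,\mathcal T[2])=0$, so $H^1(K,\mathcal T)$ is $2$-divisible. This group has finite exponent, and therefore it has no $2$-torsion.
\end{proof}

\begin{rem}
This does not answer the question of Tits. Extensions of degree at most $17$ need not be solvable, and the argument gives no information at the primes $3$ and $5$. Likewise, we do not know whether the equivalent statements of Corollary \ref{genusone} hold for $\ell\geq5$.
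\end{rem}

\end{document}
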